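\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\title{Central Hecke $L$-values in $\mathbb Z_p$-towers and non-vanishing of $p$-adic $L$-functions of totally imaginary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
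\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Let $\psi$ be an algebraic Hecke character of odd weight of a number field $L$ of arbitrary degree, and let $p$ be an ordinary prime which is unramified in $L$. We show that for almost all quadratic twists of $\psi$ the $p$-adic $L$-function of Katz and Kings--Sprang does not vanish identically along a given $\Z_p$-extension of $L$. For these twists only finitely many central values in the tower are zero. The exceptional twists are bounded with a power saving, uniformly in the $\Z_p$-extension. In particular, the analogue of Rohrlich's theorem on cyclotomic towers holds for almost all quadratic twists of a CM abelian variety over any number field over which its complex multiplication is defined. The proof combines $p$-adic interpolation and Deligne's conjecture for Hecke characters with a large sieve bound for the simultaneous vanishing of many central values.
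\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Central values in $p$-adic towers}
Let $L$ be a totally imaginary field of degree $2d$ and $\psi$ a critical algebraic Hecke character of $L$. For an ordinary prime $p$, Kings and Sprang \cite{KS} have constructed a $p$-adic measure which interpolates the values $L(\psi\eta,0)$ for all finite order characters $\eta$ of $p$-power conductor. This extends work of Katz \cite{Katz} on CM fields. Every $\Z_p$-extension of $L$ thus acquires a $p$-adic $L$-function in one variable, and the first question about this function is whether it is different from zero.

If $s=0$ is not the centre of the functional equation, the values $L(\psi\eta,0)$ are non-zero for classical reasons. If it is the centre, but the line of characters under consideration also contains a non-central critical point, then one can transport non-vanishing from that point. This principle appears in work of Greenberg \cite{Greenberg} and Ash--Ginzburg \cite{AG}, and has been developed by Januszewski \cite{Januszewski} and Eischen \cite{Eischen}. It does not apply to the cyclotomic line through the character of a CM abelian variety, because all critical points on that line are central. Non-vanishing in this case is the analytic counterpart of Mazur's conjecture \cite{Mazur} that Selmer groups over the cyclotomic $\Z_p$-extension are cotorsion.

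For imaginary quadratic fields the cyclotomic case is settled by a theorem of Rohrlich \cite{Rohrlich}. His method needs an asymptotic formula for a first moment, which is not available for $L$-functions of large degree. For CM fields, Burungale and Disegni \cite{BD} obtain non-vanishing of cyclotomic derivatives at generic anticyclotomic twists of a self-dual character of root number $-1$, under certain hypotheses. They use Shimura varieties, which have no substitute for a general totally imaginary field.

\subsection*{The main results}
We treat fields of any degree and arbitrary $\Z_p$-extensions, at the cost of excluding a sparse set of quadratic twists. We normalize $\psi$ to have weight $-1$, so that $s=0$ is the centre. A prime $p$ is called \emph{admissible} for $\psi$ if it is unramified in $L$ and the CM type of $\psi$ is $p$-ordinary. Let $\cQ(X)$ be the set of Hecke characters $\eps$ of $L$ with $\eps^2=1$ whose conductor has norm at most $X$. One has $\#\cQ(X)\asymp X$.

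\begin{theorem*}[Non-vanishing along a $\Z_p$-extension, see Theorem \ref{thm:main}]
Let $\psi$ be an algebraic Hecke character of $L$ of weight $-1$, let $p$ be admissible for $\psi$ and let $L_\infty/L$ be any $\Z_p$-extension. Let $\kappa>0$. For all but
\[
O_{\psi,\kappa}\bigl(p^3X^{1-\frac1{32d}+\kappa}\bigr)
\]
characters $\eps\in\cQ(X)$, the $p$-adic $L$-function of $\psi\eps$ along $L_\infty$ is non-zero, and $L(\psi\eps\eta,0)=0$ for only finitely many finite order characters $\eta$ of $\Gal(L_\infty/L)$.
\end{theorem*}

For anticyclotomic extensions the number of exceptions can be $\gg X^{1/2}$ (see Remark \ref{rem:sharp}), so in this generality only the exponent can be improved. The bound is strong enough to cover almost all twists indexed by prime ideals. It also allows us to treat many primes $p$ at the same time.

\begin{corollary*}[Rohrlich's theorem for almost all twists, see Corollary \ref{cor:abelian}]
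Let $A$ be an abelian variety over $L$ with complex multiplication defined over $L$, and put $\delta=1/(200d)$. For all but $O_A(X^{1-\delta})$ characters $\eps\in\cQ(X)$ the twist $A^\eps$ has the following property. If $p\le X^\delta$ is unramified in $L$ and $A$ has potentially ordinary reduction at all places above $p$, then
\[
\ord_{s=1}L\bigl(A^\eps/L(\mu_{p^n}),s\bigr)
\]
is bounded as $n\to\infty$.
\end{corollary*}

These results fall short of what one expects, namely that for the cyclotomic tower there are no exceptions at all. We do not prove this, and our method does not decide the question for a character given in advance. We also prove nothing about $\mu$-invariants or Selmer groups, and the twists have to be taken over $L$ and not over a subfield.

Mollified moments give a positive proportion of non-zero central values in various families of Hecke $L$-functions, see for example \cite{Sound} and \cite{CFD}. The work of Smith \cite{Smith} gives density one statements about Selmer groups in twist families. Neither method yields a power saving for the exceptional set. The saving in our theorem comes from the next statement, which does not involve a prime $p$.

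\begin{theorem*}[Simultaneous vanishing, see Theorem \ref{thm:simultaneous}]
Let $\cH$ be a set of $R\ge1$ ray class characters modulo an ideal $\fq$, and let $X\ge (N\fq)^{16}$. Then
\[
\#\{\eps\in\cQ(X)\mid L(\psi\eta\eps,0)=0\text{ for all }\eta\in\cH\}\ll_{\psi,\kappa}\frac{X^{1+\kappa}}{R}.
\]
\end{theorem*}

\subsection*{Overview of the approach to the theorems}
An average over twists of conductor at most $X$ can only see layers of the tower whose conductor is a small power of $X$, whereas the assertion concerns all high layers. The arithmetic of critical values bridges this gap. By Kufner's proof of Deligne's conjecture \cite{Kufner}, central values vanish in whole Galois orbits. A non-zero bounded $p$-adic power series cannot vanish on infinitely many such orbits. So if infinitely many central values in the tower are zero, the Kings--Sprang measure forces all of them to be zero, including those in the low layers.

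It remains to show that a twist is rarely killed by $R$ characters at once. We multiply each central value by a truncated M\"obius series and average over the $R$ characters. The use of a mollifier together with such an average goes back to Chinta \cite{Chinta}, building on \cite{Rohrlich}. The result is $1$ plus an error whose mean square over the twists is about $1/R$. We use a very unbalanced approximate functional equation. Its long half is estimated by Heath-Brown's quadratic large sieve \cite{HB}, in the form proved for number fields by Goldmakher and Louvel \cite{GL}. In the short half, the root number of the twist ramified at $\fd$ contains the factor $\eta(\fd)$, and these factors are orthogonal as $\fd$ varies. For this reason no Gauss sum has to be evaluated, and nothing has to be known about the tower except the growth of its conductors.

\subsection*{Outline of the paper}
The first section fixes notation and states the three theorems which we use. The second section proves the dichotomy for central values in a $\Z_p$-extension. The third section contains the bound for simultaneous vanishing. In the last section we put the two together.

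\section{Hecke characters and quadratic twists}
In this section we collect what we need from the literature.

\subsection{Characters of weight $-1$}
Let $L$ be a totally imaginary number field of degree $2d$ and discriminant $d_L$. Ideals are non-zero integral ideals of $L$. We write $N$ for the absolute norm, $\mu$ for the M\"obius function and $\omega(\fq)$ for the number of prime factors of $\fq$. We fix embeddings $\ol\Q\subset\C$ and $\iota_p\colon\ol\Q\to\C_p$, and normalize the valuation of $\C_p$ by $v_p(p)=1$.

For a Hecke character $\chi$ we denote by $L(\chi,s)=\sum\chi(\fa)N\fa^{-s}$ the $L$-function of the associated primitive character, and by $L_\fq(\chi,s)$ the function obtained by removing the Euler factors at the primes dividing $\fq$.

An algebraic Hecke character $\psi$ satisfies $\psi((\lambda))=\prod_{\sigma\colon L\to\ol\Q}\sigma(\lambda)^{m(\sigma)}$ for $\lambda\equiv1$ modulo its conductor, with integers $m(\sigma)$. It has \emph{weight $-1$} if $m(\sigma)+m(\ol\sigma)=-1$ for all $\sigma$. Then $|\psi(\fa)|=N\fa^{-1/2}$, the function $L(\psi,s)$ is entire and $s=0$ is its centre. Moreover $L$ contains a CM field, the set $\Sigma=\{\sigma\mid m(\sigma)<0\}$ is a CM type lifted from it, and $\psi$ is critical in the sense of \cite{KS}. Every character of odd weight becomes one of weight $-1$ after multiplication by a power of $N$. Twisting by a character of finite order changes neither the weight nor $\Sigma$.

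\begin{definition}
Let $\Sigma_p$ and $\ol\Sigma_p$ be the sets of primes of $L$ induced by the embeddings $\iota_p\circ\sigma$ with $\sigma\in\Sigma$ and $\sigma\notin\Sigma$ respectively. The CM type $\Sigma$ is \emph{$p$-ordinary} if these sets are disjoint. We call $p$ \emph{admissible} for $\psi$ if in addition $p\nmid d_L$.
\end{definition}

\subsection{Algebraicity and $p$-adic interpolation}
The following is part of the interpolation theorem at the end of \cite[Section 5]{KS}.

\begin{theorem}[Kings--Sprang]\label{thm:KS}
Let $\Sigma$ be $p$-ordinary, $p\nmid d_L$, and let $\ff$ be an ideal prime to $p$. There is an $\cO_{\C_p}$-valued measure $\mu_\ff$ on $\Gal(L(p^\infty\ff)/L)$ such that, for every critical $\chi$ of CM type $\Sigma$ and conductor dividing $p^\infty\ff$,
\[
\int\chi\,d\mu_\ff=c(\chi)\prod_{\fp\in\Sigma_p}\Bigl(1-\frac{\chi(\fp^{-1})}{N\fp}\Bigr)\prod_{\fp\in\ol\Sigma_p}\bigl(1-\chi(\fp)\bigr)\,\frac{L_\ff(\chi,0)}{\Omega(\chi)}.
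\]
Here $c(\chi)\in\C_p^\times$, the period $\Omega(\chi)\in\C^\times$ makes the last quotient algebraic, and the factors at primes where $\chi$ is ramified are equal to $1$.
\end{theorem}

If $\chi$ has weight $-1$, each of the displayed Euler factors, and each factor removed at a prime dividing $\ff$, is $1$ or of the form $1-z$ with $|z|=N\fp^{-1/2}$. In this case, therefore,
\begin{equation}\label{eq:equivalence}
\int\chi\,d\mu_\ff=0\quad\Longleftrightarrow\quad L(\chi,0)=0.
\end{equation}

\begin{theorem}[Kufner \cite{Kufner}]\label{thm:Kufner}
Let $\chi$ be a critical algebraic Hecke character with values in a number field $E$. Then the vector $(L(\tau\circ\chi,0))_{\tau\colon E\to\C}\in E\otimes\C$ is the product of Deligne's period $c^+(\chi)\in(E\otimes\C)^\times$ with an element of $E$. In particular, if $L(\chi,0)=0$ then $L(\tau\circ\chi,0)=0$ for all $\tau$.
\end{theorem}

\subsection{Quadratic characters}
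We use the family of quadratic characters introduced by Fisher and Friedberg \cite{FF}. Statements (1) and (2) below are in \cite[Section 2]{GL}, and (3) is \cite[Theorem 1.1]{GL}.

\begin{theorem}[Quadratic large sieve]\label{thm:GL}
There are an ideal $\fc$, a homomorphism $\fa\mapsto[\fa]$ from the ideals prime to $\fc$ to a finite group $G$, a map $C\colon G\times G\to\{\pm1\}$, and for each squarefree $\fa$ prime to $\fc$ a primitive Hecke character $\chi_\fa$ with $\chi_\fa^2=1$, such that:
\begin{enumerate}
\item The conductor of $\chi_\fa$ is the product of $\fa$ with a divisor of $\fc$.
\item One has $\chi_\fa(\fb)=C([\fa],[\fb])\chi_\fb(\fa)$.
\item For $\kappa>0$, $X_1,X_2\ge1$ and complex numbers $\lambda_\fb$,
\[
\sumstar_{N\fa\le X_1}\Bigl|\sumstar_{N\fb\le X_2}\lambda_\fb\chi_\fb(\fa)\Bigr|^2\ll_{L,\fc,\kappa}(X_1X_2)^\kappa(X_1+X_2)\sumstar_{N\fb\le X_2}|\lambda_\fb|^2,
\]
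where the star restricts a sum to squarefree ideals prime to $\fc$.
\end{enumerate}
\end{theorem}

In (2) both sides are zero if $\fa$ and $\fb$ have a common factor. We fix such a family once and for all.

\begin{lemma}\label{lem:param}
Let $\fq$ be divisible by $8\fc$. There are $O_L(2^{\omega(\fq)})$ characters $\eps_0$ with $\eps_0^2=1$ which are unramified outside $\fq$, and their conductors divide $\fq$. Every $\eps\in\cQ(X)$ has the form $\eps_0\chi_\fd$ with such an $\eps_0$ and with $\fd$ squarefree, prime to $\fq$ and of norm at most $X$. In particular $\#\cQ(X)\asymp_LX$.
\end{lemma}

\begin{proof}
A local character of order dividing $2$ has conductor dividing $\fp$ if $\fp$ is odd, and dividing $4\fp$ if $\fp\mid2$. At an odd prime there are two possibilities for its restriction to the units. The restrictions to all local unit groups determine a global character up to a class group character. This gives the first assertion. For the second, let $\fd$ be the part of the conductor of $\eps$ which is prime to $\fq$. Then $\eps\chi_\fd$ is unramified outside $\fq$. Taking $\fq=8\fc$ gives the upper bound for $\#\cQ(X)$, and the characters $\chi_\fd$ give the lower bound.
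\end{proof}

\section{A dichotomy for $\Z_p$-extensions}
In this section we show that the central values in a $\Z_p$-extension are either all zero or almost all non-zero.

\subsection{The $p$-adic $L$-function along a $\Z_p$-extension}
Let $\chi$ have weight $-1$, let $p$ be admissible for $\chi$ and let $\ff$ be the prime-to-$p$ part of its conductor. Let $L_\infty/L$ be a $\Z_p$-extension. It is unramified outside $p$, so a choice of generator of its Galois group gives a surjection $\ell\colon\Gal(L(p^\infty\ff)/L)\to\Z_p$. The finite order characters of $\Gal(L_\infty/L)$ are the $\eta_\zeta(g)=\zeta^{\ell(g)}$ with $\zeta\in\mu_{p^\infty}$. We regard them as Hecke characters.

\begin{definition}
The \emph{$p$-adic $L$-function of $\chi$ along $L_\infty$} is
\[
F_\chi(T):=\int\chi(g)(1+T)^{\ell(g)}\,d\mu_\ff(g)\in\cO_{\C_p}[[T]].
\]
\end{definition}

By \eqref{eq:equivalence} one has $F_\chi(\zeta-1)=0$ if and only if $L(\chi\eta_\zeta,0)=0$.

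\subsection{The dichotomy}
The valuation of $\cO_{\C_p}$ is not discrete, so a non-zero element of $\cO_{\C_p}[[T]]$ can have infinitely many zeros. We get around this with Theorem \ref{thm:Kufner}.

\begin{proposition}\label{prop:dichotomy}
If $F_\chi=0$, then $L(\chi\eta_\zeta,0)=0$ for all $\zeta\in\mu_{p^\infty}$. If $F_\chi\ne0$, then $L(\chi\eta_\zeta,0)=0$ for only finitely many $\zeta$.
\end{proposition}

\begin{proof}
The first statement is clear. For the second, note that if $F=\sum a_jT^j\in\cO_{\C_p}[[T]]$ vanishes at $z$ with $v_p(z)>0$, then
\[
F=(T-z)\sum_{k\ge0}\Bigl(\sum_{j>k}a_jz^{j-k-1}\Bigr)T^k,
\]
and the second factor again has integral coefficients. Let $a$ be the first non-zero coefficient of $F_\chi$. Repeating this division shows that any distinct non-zero roots $z_1,\dots,z_r$ of $F_\chi$ in the open unit disc satisfy
\begin{equation}\label{eq:zeros}
v_p(z_1)+\dots+v_p(z_r)\le v_p(a).
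\end{equation}

Let $E$ be the field generated by the values of $\chi$. Suppose that $L(\chi\eta_\zeta,0)=0$ for some $\zeta$ of order $p^n>1$. By Theorem \ref{thm:Kufner} the same holds for all conjugates $\zeta'$ of $\zeta$ over $E$. There are at least $\varphi(p^n)/[E:\Q]$ of them, and each has $v_p(\zeta'-1)=1/\varphi(p^n)$. Thus every such $n$ contributes at least $1/[E:\Q]$ to the left side of \eqref{eq:zeros}, and only finitely many $n$ can occur.
\end{proof}

\section{Simultaneous vanishing of central values}
This section contains the analytic part of the paper. We fix an algebraic Hecke character $\psi$ of weight $-1$. Implied constants may depend on $L$, $\psi$ and a parameter $\kappa>0$, but not on $\fq$, $\cH$ or $X$.

\begin{theorem}[Simultaneous vanishing]\label{thm:simultaneous}
Let $\cH$ be a set of $R\ge1$ finite order Hecke characters of $L$ whose conductors divide an ideal $\fq$. For $X\ge(N\fq)^{16}$ and $\kappa>0$ one has
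\[
\#\{\eps\in\cQ(X)\mid L(\psi\eta\eps,0)=0\text{ for all }\eta\in\cH\}\ll\frac{X^{1+\kappa}}R.
\]
\end{theorem}

The proof is given in Sections \ref{ss:reductions} to \ref{ss:means}.

\subsection{Orthogonality}
Fix a smooth function $V\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Its Mellin transform $\widetilde V(s)=\int_0^\infty V(x)x^{s-1}dx$ is holomorphic on $\C$ except for a simple pole of residue $1$ at $s=0$. It decays rapidly in vertical strips.

\begin{lemma}\label{lem:orth}
Let $X\ge2$ and $1\le M\le X$. Let $\theta_1,\dots,\theta_J$, with $J\le X^2$, be distinct finite order Hecke characters. Let $\fm_j$ be a multiple of the conductor of $\theta_j$, and put $\theta_j(\fa)=0$ if $\fa$ is not prime to $\fm_j$. Assume that $N(\fm_i\cap\fm_j)\le M$ for all $i,j$. Then for $W\ge MX^\kappa$ and all complex numbers $c_j$,
\[
\sum_{N\fa\le W}\Bigl|\sum_jc_j\theta_j(\fa)\Bigr|^2\ll W\sum_j|c_j|^2.
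\]
\end{lemma}

\begin{proof}
Insert the weight $V(N\fa/W)$, extend the sum to all $\fa$ and expand the square. The diagonal terms satisfy the stated bound. For $i\ne j$ put $\theta=\theta_i\ol{\theta}_j$ and $\fm=\fm_i\cap\fm_j$. Then
\[
\sum_{(\fa,\fm)=1}\theta(\fa)V(N\fa/W)=\frac1{2\pi i}\int_{\re s=2}L_\fm(\theta,s)\widetilde V(s)W^s\,ds.
\]
As $\theta$ is non-trivial and $L$ has a complex place, $L_\fm(\theta,s)$ is entire and vanishes at $s=0$. So the contour can be moved to $\re s=-B$ for any $B\ge1$. There the functional equation gives $L_\fm(\theta,s)\ll_BN\fm^{1+B}(1+|s|)^{O_B(1)}$. Hence the sum is $O_B(M^{1+B}W^{-B})=O_B(X^{1-\kappa B})$. For $B$ large in terms of $\kappa$, the terms with $i\neq j$ contribute $O(\sum|c_j|^2)$ in total.
\end{proof}

\subsection{Reductions}\label{ss:reductions}
It suffices to prove Theorem \ref{thm:simultaneous} for $\kappa<1/300$ and with $X^{O(\kappa)}$ in place of $X^\kappa$, where the constant in $O(\kappa)$ is absolute. Since $R\ll N\fq$, we may assume that $X$ is large.

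Multiply $\fq$ by $8\fc$, by the different of $L$ and by the conductor of $\psi$. We call the new ideal $\fq$ again and put $Q:=N\fq$. Now $Q\ll X^{1/16}$ and $8^{\omega(\fq)}\ll X^\kappa$.

Write $\eps=\eps_0\chi_\fd$ as in Lemma \ref{lem:param}. There are $O(X^\kappa)$ choices for $\eps_0$. Replacing $\cH$ by $\eps_0\cH$, we may assume that $\eps_0=1$. There are also $O(X^\kappa)$ possibilities for the class $[\fd]\in G$ together with the local components of $\chi_\fd$ at the primes dividing $\fq$. We fix one of them.

\begin{notation}
Let $\cD$ be the set of squarefree ideals $\fd$ prime to $\fq$, of norm at most $X$, with the chosen class and the chosen local components. Put
\[
U:=QX^\kappa,\qquad Y:=X/U^3,\qquad \psi_0:=\psi N^{1/2}.
\]
For the rest of this section, all sums are over ideals prime to $\fq$.
\end{notation}

The character $\psi_0$ is unitary, and $L(\psi\eta\chi_\fd,0)=L(\psi_0\eta\chi_\fd,\frac12)$. For large $X$ we have
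\begin{equation}\label{eq:U}
U^{15}\le X.
\end{equation}
By Theorem \ref{thm:GL}(2), for $\fd\in\cD$ and squarefree $\fb$ we have
\begin{equation}\label{eq:flip}
\chi_\fd(\fb\fe^2)=\pm\,\chi_\fb(\fd)\,\chi_\fd(\fe)^2,
\end{equation}
where the sign depends only on $\fb$, and $\chi_\fd(\fe)^2\in\{0,1\}$.

\subsection{An approximate functional equation}
We first separate the variables $\eta$ and $\fd$ in the functional equation.

\begin{lemma}\label{lem:fe}
For $\eta\in\cH$, $\fd\in\cD$ and $\xi=\psi_0\eta\chi_\fd$ one has
\[
L_\fq(\xi,\tfrac12+s)=u(\fd)\,\eta(\fd)\,N\fd^{-s}\,\gamma_\eta(s)\,L_\fq(\ol\xi,\tfrac12-s).
\]
Here $u(\fd)$ has absolute value $1$ and does not depend on $\eta$. The function $\gamma_\eta$ does not depend on $\fd$, is holomorphic for $\re s\le0$, and satisfies
\[
\gamma_\eta(s)\ll_BX^\kappa Q^{-\re s}(1+|s|)^{O_B(1)}\qquad\text{for }-B\le\re s\le0.
\]
\end{lemma}

\begin{proof}
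By the choice of $\cD$, the local components of $\xi$ at the places dividing $\fq\infty$ do not depend on $\fd$. So the conductor of $\xi$ is $\ff_\eta\fd$, where $\ff_\eta\mid\fq$ does not depend on $\fd$.

The root number of $\xi$ is a product of local root numbers, taken with respect to the standard additive character. The places dividing $\fq\infty$ contribute a number $w_\eta$ independent of $\fd$. At a prime $\fl\mid\fd$, both $\psi_0\eta$ and the additive character are unramified, and $\chi_\fd$ has conductor exponent one. The local root number at $\fl$ is therefore that of $\chi_\fd$ multiplied by $\psi_0(\fl)\eta(\fl)$, see \cite[Section 3]{Tate}. All other places contribute $1$. Thus the root number has the form $w_\eta u(\fd)\eta(\fd)$.

Hecke's functional equation now gives the asserted formula with
\[
\gamma_\eta(s)=w_\eta\,(|d_L|N\ff_\eta)^{-s}\prod_{v\mid\infty}\frac{\Gamma_\C(\frac12-s+k_v)}{\Gamma_\C(\frac12+s+k_v)}\prod_{\fp\mid\fq,\ \fp\nmid\ff_\eta}\frac{1-\xi(\fp)N\fp^{-1/2-s}}{1-\ol\xi(\fp)N\fp^{-1/2+s}}.
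\]
Here $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, and the numbers $k_v\ge0$ depend only on $\psi$. For $\re s\le0$ the factor at $\fp$ is holomorphic and at most $8N\fp^{-\re s}$ in absolute value. The product of $\ff_\eta$ with all these $\fp$ divides $\fq$. The bound follows from this and from Stirling's formula.
\end{proof}

\begin{proposition}\label{prop:afe}
If $\xi=\psi_0\eta\chi_\fd$ is as above and $L(\xi,\frac12)=0$, then
\begin{multline*}
\sum_\fa\frac{\xi(\fa)}{N\fa^{1/2}}V\Bigl(\frac{N\fa}Y\Bigr)=\\
\frac{u(\fd)\eta(\fd)}{2\pi i}\int_{\re s=-\kappa}\gamma_\eta(s)\sum_{N\fa\le U^4}\frac{\ol\xi(\fa)}{N\fa^{1/2-s}}\Bigl(\frac Y{N\fd}\Bigr)^s\widetilde V(s)\,ds+O(X^{-2}).
\end{multline*}
\end{proposition}

\begin{proof}
The left side is $\frac1{2\pi i}\int_{\re s=1}L_\fq(\xi,\frac12+s)\widetilde V(s)Y^sds$. By assumption the integrand is entire. Move the contour to $\re s=-1$, apply Lemma \ref{lem:fe} and expand $L_\fq(\ol\xi,\frac12-s)$ into its absolutely convergent Dirichlet series.

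For the terms with $N\fa\le U^4$, move the contour back to $\re s=-\kappa$. For the other terms, move it to $\re s=-B$. Since $QN\fd/Y\le U^4X^{-\kappa}$, they contribute
\[
\ll_BX^\kappa\sum_{N\fa>U^4}N\fa^{-1/2}\Bigl(\frac{U^4X^{-\kappa}}{N\fa}\Bigr)^B\ll_BU^2X^{\kappa-\kappa B}.
\]
This is $O(X^{-2})$ for $B$ large in terms of $\kappa$.
\end{proof}

\subsection{Two mean values}\label{ss:means}
Call $\fd\in\cD$ \emph{exceptional} if $L(\psi_0\eta\chi_\fd,\frac12)=0$ for all $\eta\in\cH$. For such a $\fd$, multiply the identity of Proposition \ref{prop:afe} by the mollifier
\[
\sum_{N\fm\le U^3}\frac{\mu(\fm)\xi(\fm)}{N\fm^{1/2}}\ll X
\]
and take the mean over $\eta\in\cH$. To describe the result, put
\[
h(\fn):=\frac1R\sum_{\eta\in\cH}\eta(\fn),\qquad
c(\fn):=\sum_{\substack{\fa\fm=\fn\\N\fm\le U^3}}\mu(\fm)V\Bigl(\frac{N\fa}Y\Bigr).
\]
As $U^3\le Y$, M\"obius inversion gives $c(\cO_L)=1$ and $c(\fn)=0$ for $1<N\fn\le U^3$. Further, $c(\fn)=0$ for $N\fn>2X$, and $c(\fn)\ll X^\kappa$ by the divisor bound. Thus every exceptional $\fd$ satisfies
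\begin{equation}\label{eq:detect}
1+E_1(\fd)=E_2(\fd)+O(X^{-1}),
\end{equation}
where for all $\fd\in\cD$ we define
\begin{align*}
E_1(\fd)&:=\sum_{U^3<N\fn\le2X}\frac{c(\fn)\psi_0(\fn)h(\fn)}{N\fn^{1/2}}\chi_\fd(\fn),\\
E_2(\fd)&:=\frac{u(\fd)}{2\pi i}\int_{\re s=-\kappa}E_2(\fd,s)\Bigl(\frac Y{N\fd}\Bigr)^s\widetilde V(s)\,ds,\\
E_2(\fd,s)&:=\frac1R\sum_{\eta\in\cH}\eta(\fd)\sum_{N\fn\le U^7}\frac{b_\eta(\fn,s)}{N\fn^{1/2}}\chi_\fd(\fn),\\
b_\eta(\fn,s)&:=\gamma_\eta(s)\sum_{\substack{\fa\fm=\fn\\N\fa\le U^4,\ N\fm\le U^3}}\mu(\fm)\,(\psi_0\eta)(\fm)\,\ol{(\psi_0\eta)}(\fa)\,N\fa^{s}.
\end{align*}
The coefficients $b_\eta(\fn,s)$ do not depend on $\fd$. On the line $\re s=-\kappa$ they are $\ll X^{O(\kappa)}(1+|s|)^{O(1)}$, by Lemma \ref{lem:fe} and the divisor bound.

\begin{proposition}[The long sum]\label{prop:long}
One has $\sum_{\fd\in\cD}|E_1(\fd)|^2\ll X^{1+O(\kappa)}/R$.
\end{proposition}

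\begin{proof}
Write $\fn=\fb\fe^2$ with $\fb$ squarefree. By \eqref{eq:flip} and the Cauchy--Schwarz inequality in $\fe$,
\[
|E_1(\fd)|^2\ll\log X\sum_{N\fe\le2X}\frac1{N\fe}\Bigl|\sumstar_{\fb}\lambda_\fe(\fb)\chi_\fb(\fd)\Bigr|^2.
\]
Here the $\lambda_\fe(\fb)$ are independent of $\fd$, vanish unless $U^3<N(\fb\fe^2)\le2X$, and satisfy $\lambda_\fe(\fb)\ll X^\kappa|h(\fb\fe^2)|N\fb^{-1/2}$. Theorem \ref{thm:GL}(3) gives
\begin{equation}\label{eq:long}
\sum_{\fd\in\cD}|E_1(\fd)|^2\ll X^{1+O(\kappa)}\sum_{U^3<N(\fb\fe^2)\le2X}\frac{|h(\fb\fe^2)|^2}{N\fb\,N\fe},
\end{equation}
where we have dropped the condition that $\fb$ be squarefree. In each term on the right, $N\fb>U$ or $N\fe>U$.

Fix $\fe$ and apply Lemma \ref{lem:orth} to the characters $\eta\in\cH$, with $M=Q$ and coefficients $\eta(\fe)^2/R$. This gives
\[
\sum_{N\fb\le W}|h(\fb\fe^2)|^2\ll W/R\qquad\text{for }W\ge U.
\]
Next fix $\fb$. By Lemma \ref{lem:param} the fibres of the map $\eta\mapsto\eta^2$ on $\cH$ have $O(X^\kappa)$ elements. So $\fe\mapsto h(\fb\fe^2)$ is a linear combination of distinct characters modulo $\fq$ whose coefficients $c_j$ satisfy $\sum|c_j|^2\ll X^\kappa/R$. Lemma \ref{lem:orth} gives
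\[
\sum_{N\fe\le W}|h(\fb\fe^2)|^2\ll X^\kappa W/R\qquad\text{for }W\ge U.
\]
Decompose the range of the variable of norm larger than $U$ dyadically, and sum trivially over the other variable. The sum on the right of \eqref{eq:long} is then $\ll X^\kappa(\log X)^2/R$.
\end{proof}

\begin{proposition}[The short sum]\label{prop:short}
One has $\sum_{\fd\in\cD}|E_2(\fd)|^2\ll X^{1+O(\kappa)}/R$.
\end{proposition}

\begin{proof}
Fix $s$ with $\re s=-\kappa$. As in the previous proof,
\[
|E_2(\fd,s)|^2\ll\log X\sum_{N\fe\le X}\frac1{N\fe}\Bigl|\sum_{\eta\in\cH}\ \sumstar_{N\fb\le U^7}c_\fe(\eta,\fb)\,\eta(\fd)\chi_\fb(\fd)\Bigr|^2,
\]
where $c_\fe(\eta,\fb)=\pm b_\eta(\fb\fe^2,s)R^{-1}N\fb^{-1/2}$. In particular
\[
\sum_{\eta,\fb}|c_\fe(\eta,\fb)|^2\ll X^{O(\kappa)}(1+|s|)^{O(1)}/R.
\]
The characters $\eta\chi_\fb$ are distinct, because $\fb$ is the part of the conductor which is prime to $\fq$. Their number is $O(QU^7)$. We regard $\eta\chi_\fb$ as a character modulo $\fq\fb$. Then Lemma \ref{lem:orth} applies with $M=QU^{14}$ and $W=X$, since $MX^\kappa=U^{15}\le X$ by \eqref{eq:U}. Extending the sum over $\fd$ to all ideals of norm at most $X$, we get
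\[
\sum_{\fd\in\cD}|E_2(\fd,s)|^2\ll X^{1+O(\kappa)}(1+|s|)^{O(1)}/R.
\]
Finally $|(Y/N\fd)^s|\le X^\kappa$ and $\widetilde V$ decays rapidly. The claim follows from Minkowski's inequality for the integral over $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simultaneous}]
For large $X$, equation \eqref{eq:detect} shows that $|E_1(\fd)|^2+|E_2(\fd)|^2\ge\frac18$ for every exceptional $\fd$. By Propositions \ref{prop:long} and \ref{prop:short} there are $\ll X^{1+O(\kappa)}/R$ such $\fd$. By the reductions of Section \ref{ss:reductions}, this proves the theorem.
\end{proof}

\section{Application to $p$-adic $L$-functions and analytic ranks}
In this section we combine Proposition \ref{prop:dichotomy} with Theorem \ref{thm:simultaneous}.

\subsection{Arbitrary $\Z_p$-extensions}
We allow an auxiliary character $\rho$, in order to treat all branches of the cyclotomic tower afterwards.

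\begin{theorem}[Non-vanishing along a $\Z_p$-extension]\label{thm:main}
Let $\psi$ be an algebraic Hecke character of weight $-1$ of a field $L$ of degree $2d$. Let $p$ be admissible for $\psi$, let $L_\infty/L$ be a $\Z_p$-extension and let $\rho$ be a finite order character of conductor dividing $p^2$. Then for all $X\ge1$ and $\kappa>0$,
\[
\#\{\eps\in\cQ(X)\mid F_{\psi\rho\eps}=0\}\ll_{\psi,\kappa}p^3X^{1-\frac1{32d}+\kappa}.
\]
For every other $\eps\in\cQ(X)$ one has $L(\psi\rho\eps\eta,0)\ne0$ for all but finitely many finite order characters $\eta$ of $\Gal(L_\infty/L)$.
\end{theorem}

\begin{proof}
The last assertion is contained in Proposition \ref{prop:dichotomy}. If $p^2>X^{1/(32d)}$, the bound follows from $\#\cQ(X)\ll X$. Otherwise choose $n\ge0$ with
\[
p^{n+2}\le X^{1/(32d)}<p^{n+3}.
\]
Let $\cH$ be the set of the $p^n$ characters $\rho\eta_\zeta$ with $\zeta^{p^n}=1$. They are unramified outside $p$. For $v\mid p$, every element of $1+p^{n+2}\cO_{L_v}$ has the form $\exp(y)^{p^n}$ with $y\in p^2\cO_{L_v}$. So the conductors of the characters in $\cH$ divide $\fq=(p^{n+2})$, and
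\[
(N\fq)^{16}=p^{32d(n+2)}\le X.
\]
If $F_{\psi\rho\eps}=0$, then $L(\psi\eta\eps,0)=0$ for all $\eta\in\cH$, by Proposition \ref{prop:dichotomy}. By Theorem \ref{thm:simultaneous} the number of such $\eps$ is $\ll X^{1+\kappa}p^{-n}\le p^3X^{1-1/(32d)+\kappa}$.
\end{proof}

\begin{corollary}[Prime twists]
Fix $\psi$, $p$ and $L_\infty$ as in Theorem \ref{thm:main}. The primes $\fl\nmid\fc$ of $L$ with $F_{\psi\chi_\fl}\ne0$ have density one.
\end{corollary}

\begin{proof}
The primes $\fl\nmid\fc$ of norm at most $X$ give $\asymp X/\log X$ distinct elements $\chi_\fl$ of $\cQ(XN\fc)$. Now apply the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $L$ be imaginary quadratic, let $\psi$ come from a CM elliptic curve over $\Q$, and let $p$ be an odd split prime of good reduction. Let $L_\infty$ be the anticyclotomic $\Z_p$-extension. The base change $\eps$ of a quadratic Dirichlet character of conductor $D$ prime to $p$ lies in $\cQ(D^2)$. For a positive proportion of these, $\psi\eps$ has root number $-1$. As $p$ splits, all twists of $\psi\eps$ by characters of $\Gal(L_\infty/L)$ then have root number $-1$ too, and their central values vanish (see \cite{Greenberg}). In this case the exceptional set has $\gg X^{1/2}$ elements.
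\end{remark}

\subsection{Cyclotomic towers}
The uniformity of Theorem \ref{thm:main} in $p$ gives one exceptional set for many primes. Put $\delta:=1/(200d)$.

\begin{corollary}\label{cor:cyclotomic}
Let $\psi$ have weight $-1$. All but $O_\psi(X^{1-\delta})$ characters $\eps\in\cQ(X)$ have the following property. For every admissible prime $p\le X^\delta$, there are only finitely many Dirichlet characters $\nu$ of $p$-power conductor with
\[
L\bigl(\psi\eps\cdot(\nu\circ N),0\bigr)=0.
\]
\end{corollary}

\begin{proof}
As $p\nmid d_L$, the group $\Gal(L(\mu_{p^\infty})/L)$ is $\Z_p^\times$. Every $\nu\circ N$ is therefore the product of a character of the cyclotomic $\Z_p$-extension with one of at most $p$ characters $\rho$ of conductor dividing $p^2$. Summing the bound of Theorem \ref{thm:main} over these $\rho$ and over $p\le X^\delta$ gives
\[
\ll X^{5\delta+1-\frac1{32d}+\kappa}=X^{1-\frac1{160d}+\kappa}
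\]
exceptions. Now take $\kappa=1/(800d)$.
\end{proof}

\begin{corollary}[CM abelian varieties]\label{cor:abelian}
Let $A/L$ be an abelian variety of dimension $g\ge1$ such that $\End_L(A)\otimes\Q$ contains a commutative semisimple algebra of dimension $2g$. All but $O_A(X^{1-\delta})$ characters $\eps\in\cQ(X)$ have the following property. If $p\le X^\delta$ is unramified in $L$ and $A$ has potentially ordinary reduction at all places above $p$, then $\ord_{s=1}L(A^\eps/L(\mu_{p^n}),s)$ is constant for large $n$.
\end{corollary}

\begin{proof}
By the theory of complex multiplication \cite{ST}, there are algebraic Hecke characters $\psi_1,\dots,\psi_{2g}$ of $L$ of weight $-1$, with all $m(\sigma)\in\{-1,0\}$, such that for every finite abelian extension $M/L$
\[
L(A^\eps/M,s)=\prod_{i=1}^{2g}\ \prod_{\eta\in\Gal(M/L)^\vee}L(\psi_i\eps\eta,s-1).
\]
Let $\Sigma_i$ be the CM type of $\psi_i$. By the Shimura--Taniyama formula, the slopes of the potential reduction of $A$ at a place $v\mid p$ are the proportions, among the embeddings which induce $v$, of those lying outside $\Sigma_i$, for $i=1,\dots,2g$. In the ordinary case these slopes are $0$ or $1$, so every $\Sigma_i$ is $p$-ordinary. Apply Corollary \ref{cor:cyclotomic} to each $\psi_i$.
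\end{proof}

\subsection{Characters of large order}
Without $p$-adic interpolation, Theorems \ref{thm:Kufner} and \ref{thm:simultaneous} still give a power saving for the vanishing of a single central value.

\begin{corollary}\label{cor:order}
Let $\psi$ have weight $-1$, and let $\eta$ be a Hecke character of order $m$ and conductor $\fq$. For $X\ge(N\fq)^{16}$ one has
\[
\#\{\eps\in\cQ(X)\mid L(\psi\eta\eps,0)=0\}\ll_{\psi,\kappa}\frac{X^{1+\kappa}}{\varphi(m)}.
\]
\end{corollary}

\begin{proof}
Let $E$ be the field of values of $\psi$, and let $\cH$ be the set of conjugates of $\eta$ over $E$. It has at least $\varphi(m)/[E:\Q]$ elements, all of conductor $\fq$. If $L(\psi\eta\eps,0)=0$, then $L(\psi\eta'\eps,0)=0$ for all $\eta'\in\cH$, by Theorem \ref{thm:Kufner}. Apply Theorem \ref{thm:simultaneous}.
\end{proof}

\begin{remark}
Corollary \ref{cor:order} applies to a $\Z_p$-extension for any prime $p$, admissible or not. It shows that for almost all $\eps\in\cQ(X)$, no character of the tower of order between $X^{1/(64d)}$ and $p^{-2}X^{1/(32d)}$ gives a vanishing central value. Admissibility is needed only to pass from these layers to the whole tower.
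\end{remark}

\begin{thebibliography}{CFD26}

\bibitem[AG94]{AG} A.~Ash and D.~Ginzburg, \emph{$p$-adic $L$-functions for $\mathrm{GL}(2n)$}, Invent. Math. \textbf{116} (1994), 27--73.

\bibitem[BD20]{BD} A.~Burungale and D.~Disegni, \emph{On the non-vanishing of $p$-adic heights on CM abelian varieties, and the arithmetic of Katz $p$-adic $L$-functions}, Ann. Inst. Fourier \textbf{70} (2020), 2077--2101.

\bibitem[CFD26]{CFD} C.~Castillo, A.~de Faveri and A.~Dunn, \emph{Non-vanishing for quartic Hecke $L$-functions and ranks of elliptic curves}, arXiv:2604.01316.

\bibitem[Chi02]{Chinta} G.~Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem[Eis17]{Eischen} E.~E.~Eischen, \emph{Applications of nonarchimedean developments to archimedean nonvanishing results for twisted $L$-functions}, arXiv:1708.04026.

\bibitem[FF04]{FF} B.~Fisher and S.~Friedberg, \emph{Double Dirichlet series over function fields}, Compos. Math. \textbf{140} (2004), 613--630.

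\bibitem[GL13]{GL} L.~Goldmakher and B.~Louvel, \emph{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 193--212.

\bibitem[Gre85]{Greenberg} R.~Greenberg, \emph{On the critical values of Hecke $L$-functions for imaginary quadratic fields}, Invent. Math. \textbf{79} (1985), 79--94.

\bibitem[HB95]{HB} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[Jan17]{Januszewski} F.~Januszewski, \emph{Non-abelian $p$-adic Rankin-Selberg $L$-functions and non-vanishing of central $L$-values}, arXiv:1708.02616.

\bibitem[Kat78]{Katz} N.~M.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[KS25]{KS} G.~Kings and J.~Sprang, \emph{Eisenstein-Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, Ann. of Math. (2) \textbf{202} (2025).

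\bibitem[Kuf24]{Kufner} H.-U.~Kufner, \emph{Deligne's conjecture on the critical values of Hecke $L$-functions}, arXiv:2406.06148.

\bibitem[Maz72]{Mazur} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem[Roh84]{Rohrlich} D.~E.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[ST68]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem[Smi22]{Smith} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, arXiv:2207.05674.

\bibitem[Sou00]{Sound} K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. (2) \textbf{152} (2000), 447--488.

\bibitem[Tat79]{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

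\end{thebibliography}

\end{document}
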